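\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\Of}{\Omega_{\mathrm f}}
\newcommand{\Oe}{\Omega_{\mathrm e}}
\newcommand{\Gc}{\Gamma_{\mathrm c}}
\newcommand{\Gf}{\Gamma_{\mathrm f}}
\newcommand{\les}{\lesssim}
\newcommand{\norm}[1]{\Vert #1\Vert}
\DeclareMathOperator{\dive}{div}

\begin{document}

\title[Local existence for the Navier-Stokes-wave system]{A short proof of local existence for the Navier-Stokes-wave system with a free interface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a three-dimensional compressible viscous fluid coupled to an elastic layer across a free interface. We give a short proof of the theorem of Kukavica, Li, and Tuffaha that a unique local strong solution exists for an initial fluid velocity in $H^s$ and an initial structure velocity in $H^{s-1/2}$, where $2<s<5/2$. The proof is a single contraction in a norm without fractional time derivatives. It requires fewer hypotheses and also covers the endpoint $s=2$.
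\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec1}

This paper gives a short proof of local existence and uniqueness for a free boundary model of fluid-structure interaction with data of low regularity. In the model, an elastic layer lies between two layers of a compressible fluid. The fluid obeys the barotropic Navier-Stokes equations, and the displacement $w$ of the solid obeys the wave equation. The velocities and the normal stresses agree on the interface, which moves with the flow. A parabolic equation thus receives its Neumann data from a hyperbolic one, and one has to show that no regularity is lost in the exchange.

For incompressible fluids, the local theory begins with Coutand and Shkoller \cite{CS}, who treated initial velocities in $H^5$. Kukavica and Tuffaha \cite{KT1} derived a~priori estimates for velocities in $H^3$ from the hidden regularity theorem of Lasiecka, Lions, and Triggiani \cite{LLT}. Raymond and Vanninathan \cite{RV} reached $H^{3/2+\epsilon}$ in a flat channel (see also \cite{KLT2}), and Boulakia, Guerrero, and Takahashi \cite{BGT} reached $H^2$ in general domains.

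The compressible problem was solved by Boulakia and Guerrero \cite{BG} for velocities in $H^4$ and by Kukavica and Tuffaha \cite{KT2} for velocities in $H^3$. The result that concerns us is due to Kukavica, Li, and Tuffaha \cite{KLT1}. For a flat initial configuration, they allow a fluid velocity in $H^s$ and a structure velocity in $H^{s-1/2}$, with $2<s<5/2$. Their iteration takes place in the space $K^{s+1}=L^2_tH^{s+1}_x\cap H^{(s+1)/2}_tL^2_x$. The constants in the fractional space-time inequalities deteriorate on short time intervals, so they modify the system by cutoffs in time and solve it on the unit interval. They carry out two fixed point arguments, which rest on parabolic maximal regularity and on the trace theorems of \cite{LLT,RV}.

Here we prove their theorem by one contraction for the unmodified system. The norm contains only $v$ and $v_t$, where $v$ is the Lagrangian velocity, and the constants are uniform for short times. The fractional time regularity is read off from the equation after the solution has been found. Three observations make this possible.

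First, the density can be eliminated, and the momentum equation then has divergence form. The whole nonlinearity is one matrix $G$, which enters the equation as $\dive G$ and the stress condition as $G\nu$.

Second, these two terms should be kept together. Since $s-2<1/2$, the time-differentiated problem can be solved at the required regularity as soon as $G_t\in L^2_tH^{s-2}_x$, even though $G_t$ has no trace. An energy inequality for $v_t$ and the elliptic estimate then replace the maximal regularity theory. In particular, we never estimate a time derivative of a nonlinear term on the boundary.

Third, the only boundary estimate needed for the wave equation is the basic multiplier inequality at the energy level. The interior regularity of $w$ follows from lifting the boundary data by one-dimensional traveling waves. Such a lifting costs two tangential derivatives, which is exactly what the trace of a parabolic solution can afford. Flatness is essential only in this part of the proof.

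Apart from textbook facts on Sobolev spaces and elliptic equations, listed in Section~\ref{sec3}, everything is proved below. The individual tools are not new. The alternation between a Dirichlet problem for the solid and a Neumann problem for the fluid is as in \cite{RV,KLT1}. The divergence form in Lagrangian variables is classical, and Danchin \cite{D} used it for a contraction argument in the whole space. Time differentiation followed by elliptic regularity is common in the subject \cite{CS,KT2,BGT,KLT1}, and treating boundary data as a force in a space of negative order is standard in parabolic theory \cite{A}. The multiplier inequality is from \cite{LLT}, and the gain of tangential regularity in a channel is from \cite{RV}. For trace estimates with constants independent of time, see also \cite{FM}. Our contribution is to combine these tools so that fractional time derivatives disappear from the iteration.

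Section~\ref{sec2} contains the model and the theorem. The wave equation is treated in Section~\ref{sec3} and the linear parabolic problem in Section~\ref{sec4}. The theorem is proved in Section~\ref{sec5}.

\section{The model and the main result}\label{sec2}

We use the setting and notation of \cite{KLT1}. Given $0<L_1<L_2<L_3$, let
\begin{align*}
 \Of&=\mathbb T^2\times\bigl((0,L_1)\cup(L_2,L_3)\bigr),
 &\Oe&=\mathbb T^2\times(L_1,L_2),\\
 \Gf&=\mathbb T^2\times\{0,L_3\},
 &\Gc&=\mathbb T^2\times\{L_1,L_2\}.
\end{align*}
Points are written as $y=(y',y_3)$, so all functions are periodic in $y'$. The unit normal $\nu$ on $\Gc$ points out of $\Oe$. Repeated indices are summed, and we write $(\nabla v)_{jk}=\partial_kv_j$ and $(\dive G)_j=\partial_kG_{jk}$.

The unknowns are the Lagrangian velocity $v$ and the reciprocal density $R>0$ in $\Of$, and the displacement $w$ in $\Oe$. Set
\[
 \eta(t,y)=y+\int_0^tv(\tau,y)\,d\tau,\qquad a=(\nabla\eta)^{-1},\qquad J=\det\nabla\eta .
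\]
It is part of the notion of a solution that $J>0$ on $[0,T]\times\overline{\Of}$, so that $a$ is defined. The fluid stress is
\[
 \sigma_{jl}=\lambda(a_{ml}\partial_mv_j+a_{mj}\partial_mv_l)
   +\bigl(\mu\,a_{mi}\partial_mv_i-q(R^{-1})\bigr)\delta_{jl},
\]
where $\lambda,\mu>0$ are constants and $q\in C^\infty(0,\infty)$ is the pressure law. The equations are
\begin{align}
 R_t&=R\,a_{kj}\partial_kv_j &&\text{in }(0,T)\times\Of,\label{mass}\\
 \partial_tv_j&=R\,a_{kl}\partial_k\sigma_{jl} &&\text{in }(0,T)\times\Of,\label{mom}\\
 w_{tt}&=\Delta w &&\text{in }(0,T)\times\Oe,\label{wave}
\end{align}
with the boundary conditions
\begin{align}
 w_t&=v &&\text{on }(0,T)\times\Gc,\label{vel}\\
 \partial_\nu w_j&=Ja_{kl}\sigma_{jl}\nu^k &&\text{on }(0,T)\times\Gc,\label{stress}\\
 v&=0 &&\text{on }(0,T)\times\Gf,\label{noslip}
\end{align}
and the initial conditions
\begin{equation}\label{init}
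 (R,v,w,w_t)(0)=(R_0,v_0,0,w_1).
\end{equation}
Since $w(0)=0$, we may read \eqref{vel} as $w=\int_0^tv\,d\tau$ on $\Gc$, which makes sense for $w$ of finite energy. We also write
\[
 \rho_0=R_0^{-1},\qquad Su=\lambda\bigl(\nabla u+(\nabla u)^T\bigr)+\mu(\dive u)I .
\]

The symbols $L^pH^r$, $H^\alpha H^r$, and $CH^r$ stand for $L^p((0,T),H^r)$, $H^\alpha((0,T),H^r)$, and $C([0,T],H^r)$. The spatial domain is $\Of$ unless another one is indicated. Finally,
\[
 K^r=L^2H^r\cap H^{r/2}L^2,\qquad K^r_{\Gc}=L^2H^r(\Gc)\cap H^{r/2}L^2(\Gc).
\]

\begin{Theorem}\label{T1}
Let $2\le s<5/2$. Suppose that $R_0>0$, that $R_0,R_0^{-1},v_0\in H^s(\Of)$ and $w_1\in H^{s-1/2}(\Oe)$, and that
\begin{equation}\label{comp}
 v_0=w_1\ \text{ on }\Gc,\qquad v_0=0\ \text{ on }\Gf,\qquad
 \bigl(Sv_0-q(\rho_0)I\bigr)\nu=0\ \text{ on }\Gc .
\end{equation}
Then, for some $T>0$, the system \eqref{mass}--\eqref{init} has a solution with
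\[
 v\in K^{s+1},\qquad R\in H^1H^s,\qquad
 w\in CH^{s/2+5/4}(\Oe),\qquad w_t\in CH^{s/2+1/4}(\Oe).
\]
These norms and $1/T$ are bounded in terms of the norms of the data. The solution is unique on $[0,T]$ among all solutions with $v\in K^{s+1}$, $R\in H^1H^s$, $w\in CH^1(\Oe)$, and $w_t\in CL^2(\Oe)$.
\end{Theorem}

\begin{Remark}
This statement contains \cite[Theorem~2.1]{KLT1}. There $2<s\le2+\epsilon_0<5/2$, the classes of $v$ and $R$ are the same as here, and $(w,w_t)$ is continuous with values in $H^\beta\times H^{\beta-1}$, where $\beta=s+1/4-\epsilon_0$. Since $1<\beta\le9/4\le s/2+5/4$, both existence and uniqueness in that class follow from Theorem~\ref{T1}.

We do not need the further assumptions made in \cite{KLT1}, namely $v_0|_{\Gc}\in H^{s+1/2}(\Gc)$, $\partial_3v_0|_{\Gf}\in H^{s-1/2}(\Gf)$, and a second order compatibility condition on $\Gf$. The case $s=2$ answers the question in \cite[Remark~2.2]{KLT1}. The exponent $s/2+5/4$ is the one obtained for the incompressible problem in \cite{KLT2}.
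\end{Remark}

From now on, $s\in[2,5/2)$ is fixed and $0<T\le1$. The constant implied by $\les$ may depend on $s$, $\lambda$, $\mu$, $q$, the $L_i$, and an upper bound for $\norm{R_0}_{H^s}+\norm{\rho_0}_{H^s}$. \emph{It never depends on $T$.} The velocity, the stress, and the boundary traction are measured in the norms
\begin{align*}
 \norm{v}_{X_T}&=\norm{v}_{L^2H^{s+1}}+\norm{v_t}_{L^2H^{s-1}}+\norm{v}_{CH^s}+\norm{v_t}_{CL^2},\\
 \norm{G}_{Y_T}&=\norm{G}_{L^2H^s}+\norm{G_t}_{L^2H^{s-2}},\\
 \norm{h}_{Z_T}&=\norm{h}_{L^2H^{s-1/2}(\Gc)}+\norm{h_t}_{L^2L^2(\Gc)},
\end{align*}
and $X_T$, $Y_T$, $Z_T$ denote the corresponding Banach spaces.

\section{Trace, interpolation, and hidden regularity estimates}\label{sec3}

We take the following three groups of facts for granted.

\smallskip
\noindent\emph{Sobolev spaces} \cite[Chapter~1]{LM}. Let $\mathcal O$ be $\Of$ or $\Oe$. The spaces $H^r(\mathcal O)$, $r\ge0$, form an interpolation scale. The trace maps $H^r(\mathcal O)$ to $H^{r-1/2}(\partial\mathcal O)$ for $r>1/2$, and
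\begin{equation}\label{trace}
 \norm{f}_{L^2(\partial\mathcal O)}^2\les\norm{f}_{L^2(\mathcal O)}\norm{f}_{H^1(\mathcal O)} .
\end{equation}
For $m=1,2$ and $r\in[0,m]\setminus\{1/2,3/2\}$, we have $[L^2,H^m_0]_{r/m}=H^r_0$. Moreover,
\begin{equation}\label{H0}
 H^r_0=H^r\quad(0\le r<1/2),\qquad H^r_0=H^r\cap H^1_0\quad(1\le r<3/2).
\end{equation}
Let $A$ be a positive self-adjoint operator on $L^2(\mathcal O)$, possibly for an equivalent inner product, with continuous inclusions $H^2_0\subset D(A)\subset H^2$. Since $D(A^{r/2})=[L^2,D(A)]_{r/2}$, interpolation gives the continuous inclusions
\begin{equation}\label{dom}
 H^r_0\subset D(A^{r/2})\subset H^r,\qquad r\in[0,2]\setminus\{1/2,3/2\}.
\end{equation}

\smallskip
\noindent\emph{Products and compositions.} On $\Of$, we have
\begin{equation}\label{prod}
 \norm{fg}_{H^r}\les\norm{f}_{H^s}\norm{g}_{H^r}\quad(0\le r\le s),
 \qquad
 \norm{fg}_{H^{1/2}}\les\norm{f}_{H^1}\norm{g}_{H^1}.
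\end{equation}
The first inequality interpolates between $r=0$ and $r=s$, and the second follows from $H^1\cdot H^1\subset W^{1,3/2}\subset H^{1/2}$. If $\Phi$ is smooth near a compact set $Q\subset\mathbb R^n$, then $f\mapsto\Phi(f)$ is bounded and Lipschitz in $H^s$ on every $H^s$-bounded set of $Q$-valued functions. This is Moser's estimate \cite[Chapter~13]{T}, applied to a compactly supported extension of $\Phi$ and to its gradient.

\smallskip
\noindent\emph{Elliptic estimates} \cite[Chapters~4 and~10]{M}. Let $V=\{u\in H^1(\Of):u=0\text{ on }\Gf\}$. Korn's inequality gives $\norm{u}_{H^1}^2\les\int_{\Of}Su:\nabla u$ for $u\in V$. If $u\in V$ is a weak solution of $-\dive Su=f$ in $\Of$ with $(Su)\nu=g$ on $\Gc$, then
\begin{equation}\label{ell}
 \norm{u}_{H^{r+2}}\les\norm{f}_{H^r}+\norm{g}_{H^{r+1/2}(\Gc)},\qquad 0\le r\le2 .
\end{equation}
Here the two boundary conditions are imposed on different components of the boundary, and fractional $r$ is obtained by interpolation. Likewise, $\norm{u}_{H^{r+2}(\Oe)}\les\norm{\Delta u}_{H^r(\Oe)}+\norm{u}_{H^{r+3/2}(\Gc)}$ for $u\in H^1(\Oe)$ and $0\le r\le2$.

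\smallskip
The second part of the next lemma plays no role in the iteration. It serves only to compare $X_T$ with the spaces in Theorem~\ref{T1}.

\begin{Lemma}\label{L1}
\textup{(i)} Let $r\in\{s-1,s\}$. Every $f\in L^2H^{r+1}\cap H^1H^{r-1}$ belongs to $CH^r$, and
\[
 \norm{f}_{CH^r}\les\norm{f(0)}_{H^r}+\norm{f}_{L^2H^{r+1}}+\norm{f_t}_{L^2H^{r-1}} .
\]
\textup{(ii)} The inclusions $K^{s+1}\subset H^1H^{s-1}$ and $Y_T\subset H^{(s-1)/2}H^1$ and the trace map $K^{s+1}\to K^{s+1/2}_{\Gc}$ are continuous, with norms that may depend on $T$.
\end{Lemma}

\begin{proof}
(i) Extend $f$ in space to $\mathbb T^2\times\mathbb R$ by a fixed extension operator. If $f$ is smooth in time, integrate the inequality $\frac{d}{dt}\norm{f}_{H^r}^2\le2\norm{f}_{H^{r+1}}\norm{f_t}_{H^{r-1}}$. The general case, including continuity, follows by approximation.

(ii) Extend in time to $\mathbb R$, take the Fourier transform in $t$ with the dual variable $\tau$, and put $\zeta=(1+\tau^2)^{1/4}$. By Plancherel's theorem and the spatial trace theorem, it suffices to have
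\begin{align*}
 \zeta^2\norm{f}_{H^{s-1}}+\zeta^{s+1/2}\norm{f}_{L^2(\Gc)}&\les\norm{f}_{H^{s+1}}+\zeta^{s+1}\norm{f}_{L^2},\\
 \zeta^{s-1}\norm{f}_{H^1}&\les\norm{f}_{H^s}+\zeta^2\norm{f}_{H^{s-2}}
\end{align*}
for functions $f$ on $\Of$. By \eqref{trace}, the boundary term is bounded by a multiple of $\zeta^s\norm{f}_{H^1}+\zeta^{s+1}\norm{f}_{L^2}$. Both lines then follow from the interpolation and Young inequalities.
\end{proof}

We turn to the Dirichlet problem
\begin{equation}\label{W}
 w_{tt}=\Delta w\ \text{ in }\Oe,\qquad
 w=\int_0^tg\,d\tau\ \text{ on }\Gc,\qquad (w,w_t)(0)=(0,w_1).
\end{equation}
The following lemma is a special case of the regularity theory of \cite{LLT}. For parabolic boundary data in a slab it has a direct proof. We write $\nabla'$ and $\Delta'$ for the gradient and the Laplacian in $y'$.

\begin{Lemma}\label{L2}
Let $0\le\theta<1/2$, $g\in K^{2+2\theta}_{\Gc}$, and $w_1\in H^{1+\theta}(\Oe)$, with $g(0)=w_1$ on $\Gc$. Then \eqref{W} has exactly one solution with $w\in CH^1(\Oe)$ and $w_t\in CL^2(\Oe)$. It satisfies
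\[
 \sum_{j=0}^2\norm{\partial_t^jw}_{CH^{2+\theta-j}(\Oe)}
 \le C_{T,\theta}\bigl(\norm{g}_{K^{2+2\theta}_{\Gc}}+\norm{w_1}_{H^{1+\theta}(\Oe)}\bigr).
\]
\end{Lemma}

\begin{proof}
Uniqueness follows by testing the difference of two solutions with the Dirichlet eigenfunctions of $\Oe$.

For existence, extend $g$ to $t\in\mathbb R$ in the same class, and let $g_i(t,y')$ be its value on $\{y_3=L_i\}$, $i=1,2$. Then $(1+|\tau|+|k|^2)^{1+\theta}\widehat g_i(\tau,k)$ is square integrable on $\mathbb R\times\mathbb Z^2$. Hence $g_i\in H^{1+\theta}(\mathbb R\times\mathbb T^2)$ and $\Delta'g_i\in H^\theta(\mathbb R\times\mathbb T^2)$. Let $\chi_1,\chi_2$ be the affine functions of $y_3$ with $\chi_i(L_j)=\delta_{ij}$, and set
\[
 U(t,y)=\sum_{i=1}^2\chi_i(y_3)\,g_i(t+L_i-y_3,y').
\]
Then $U=g$ on $\Gc$. The second time derivatives of $g_i$ cancel in $f=U_{tt}-\Delta U$, and we get
\[
 f=\sum_{i=1}^2\bigl(2\chi_i'\,\partial_tg_i-\chi_i\,\Delta'g_i\bigr),
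\]
with the derivatives of $g_i$ evaluated at $(t+L_i-y_3,y')$. Translations are continuous in Sobolev spaces, so $U\in CH^{1+\theta}(\Oe)$ and $U_t,f\in CH^\theta(\Oe)$.

Let $\omega$ be the square root of $-\Delta$ on $\Oe$ with Dirichlet conditions. By \eqref{H0}, \eqref{dom}, and the compatibility condition, $D(\omega^\theta)=H^\theta(\Oe)$ and $w_1-U(0)\in D(\omega^{1+\theta})\subset H^{1+\theta}(\Oe)$. Therefore
\[
 W(t)=U(t)+\cos(t\omega)\bigl(w_1-U(0)\bigr)-\frac{\sin(t\omega)}{\omega}U_t(0)
   -\int_0^t\frac{\sin((t-\tau)\omega)}{\omega}f(\tau)\,d\tau
\]
satisfies $W\in CH^{1+\theta}(\Oe)$ and $W_t\in CH^\theta(\Oe)$. It solves the wave equation with $W=g$ on $\Gc$ and $(W,W_t)(0)=(w_1,0)$.

Put $w=\int_0^tW\,d\tau$. Then $w_{tt}-\Delta w\in CH^{-1}(\Oe)$ is constant in time and vanishes at $t=0$, so $w$ solves \eqref{W}. Finally, $\Delta w=W_t\in CH^\theta(\Oe)$ and $w|_{\Gc}\in CH^{2+2\theta}(\Gc)$, whence $w\in CH^{2+\theta}(\Oe)$ by elliptic regularity. Each step is a bounded linear operation, which gives the estimate.
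\end{proof}

If $v\in X_T$, then $v|_{\Gc}\in K^2_{\Gc}$, so Lemma~\ref{L2} applies to this trace with $\theta=0$. The next lemma shows that, for short times, the resulting traction depends only weakly on $v$.

\begin{Lemma}\label{L3}
Let $v\in X_T$ and $w_1\in H^{s-1/2}(\Oe)$, with $v(0)=w_1$ on $\Gc$. Then the solution of \eqref{W} with $g=v|_{\Gc}$ satisfies $\partial_\nu w(0)=0$ and
\[
 \norm{\partial_\nu w}_{Z_T}\les\norm{w_1}_{H^{s-1/2}(\Oe)}+T^{1/4}\norm{v}_{X_T}.
\]
\end{Lemma}

\begin{proof}
The first assertion holds because $w\in CH^2(\Oe)$ and $w(0)=0$. We claim that every solution $z$ of the wave equation with $\partial_t^jz\in CH^{2-j}(\Oe)$, $j=0,1,2$, obeys
\begin{equation}\label{rellich}
 \norm{\partial_\nu z}_{L^2L^2(\Gc)}
 \les\norm{(z_t,\nabla z)(0)}_{L^2(\Oe)}+\norm{(z_t,\nabla'z)}_{L^2L^2(\Gc)} .
\end{equation}
Denote the left side by $N$ and the last term by $D$, and let $\mathcal E(t)=\int_{\Oe}(|z_t|^2+|\nabla z|^2)$. Since $\mathcal E'=2\int_{\Gc}\partial_\nu z\cdot z_t$, we have $\sup\mathcal E\le\mathcal E(0)+2ND$. Let $m(y_3)$ be affine with $m(L_1)=-1$ and $m(L_2)=1$. Multiplying the equation by $2m\,\partial_3z$ and integrating by parts gives
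\[
 \int_{\Gc}\bigl(|\partial_3z|^2+|z_t|^2-|\nabla'z|^2\bigr)
 =2\frac{d}{dt}\int_{\Oe}m\,z_t\cdot\partial_3z
  +m'\int_{\Oe}\bigl(|\partial_3z|^2+|z_t|^2-|\nabla'z|^2\bigr).
\]
As $T\le1$, integration in time yields $N^2\les D^2+\sup\mathcal E\les D^2+\mathcal E(0)+ND$. This proves \eqref{rellich}.

By the trace theorem and \eqref{trace},
\begin{equation}\label{small}
\begin{gathered}
 \norm{g}_{L^2H^{s-1/2}(\Gc)}\les T^{1/2}\norm{v}_{CH^s},\qquad
 \norm{w}_{L^2H^{s+1/2}(\Gc)}\les T\norm{v}_{L^2H^{s+1}},\\
 \norm{g_t}_{L^2L^2(\Gc)}\les T^{1/4}\norm{v_t}_{CL^2}^{1/2}\norm{v_t}_{L^2H^1}^{1/2}.
\end{gathered}
\end{equation}
Thus all three quantities are $\les T^{1/4}\norm{v}_{X_T}$.

We now use \eqref{rellich} twice. First, take $z=\Lambda_nw$, where $\Lambda_n$ is the Fourier multiplier in $y'$ with the symbol $(1+|k|)^{s-1/2}\mathbf 1_{\{|k|\le n\}}$. Letting $n\to\infty$, we find
\[
 \norm{\partial_\nu w}_{L^2H^{s-1/2}(\Gc)}
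 \les\norm{w_1}_{H^{s-1/2}(\Oe)}+\norm{g}_{L^2H^{s-1/2}(\Gc)}+\norm{w}_{L^2H^{s+1/2}(\Gc)} .
\]
Second, take $z(t)=(w(t+\epsilon)-w(t))/\epsilon$ on $[0,T-\epsilon]$. On $\Gc$, the pair $(z_t,\nabla'z)$ is the average of $(g_t,\nabla'g)$ over $[t,t+\epsilon]$. As $\epsilon\to0$, the pair $(z_t,\nabla z)(0)$ converges in $L^2(\Oe)$ to $(w_{tt}(0),\nabla w_1)=(0,\nabla w_1)$. The difference quotients of $\partial_\nu w$ are therefore bounded in $L^2$, and
\[
 \norm{\partial_t\partial_\nu w}_{L^2L^2(\Gc)}
 \les\norm{w_1}_{H^1(\Oe)}+\norm{g_t}_{L^2L^2(\Gc)}+\norm{g}_{L^2H^1(\Gc)} .
\]
The lemma follows from these two bounds and \eqref{small}.
\end{proof}

\section{The linear parabolic problem}\label{sec4}

In this section, we solve
\begin{equation}\label{P}
\begin{aligned}
 \rho_0u_t&=\dive(Su+G)&&\text{in }(0,T)\times\Of,\\
 (Su+G)\nu&=h&&\text{on }(0,T)\times\Gc,\\
 u&=0&&\text{on }(0,T)\times\Gf,\\
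 u(0)&=u_0&&\text{in }\Of.
\end{aligned}
\end{equation}
The coefficients do not depend on time. Note that $G(0)\in H^{s-1}$ for $G\in Y_T$, by Lemma~\ref{L1}(i).

\begin{Lemma}\label{L4}
Let $u_0\in H^s\cap V$, $G\in Y_T$, and $h\in Z_T$, with $(Su_0+G(0))\nu=h(0)$ on $\Gc$. Then \eqref{P} has a unique solution $u\in X_T$, and
\begin{equation}\label{Pest}
 \norm{u}_{X_T}\les\norm{u_0}_{H^s}+\norm{G(0)}_{H^{s-1}}+\norm{G}_{Y_T}+\norm{h}_{Z_T}.
\end{equation}
\end{Lemma}

\begin{proof}
Put $\alpha=s-2\in[0,1/2)$, and give $L^2(\Of)$ the inner product $(u,\phi)=\int_{\Of}\rho_0\,u\cdot\phi$. By Korn's inequality, the symmetric form $\int_{\Of}Su:\nabla\phi$ on $V$ defines a positive self-adjoint operator $A$ with compact inverse. Let $(e_n)$ be an orthonormal basis of eigenfunctions, with eigenvalues $\kappa_n>0$. There is no summation over $n$ unless it is displayed.

For a sequence $c=(c_n)$ and $r\in\mathbb R$, set $|c|_r^2=\sum_n\kappa_n^rc_n^2$. We identify $\phi\in L^2$ with the sequence of its coefficients $(\phi,e_n)$. Green's formula and \eqref{ell} give $H^2_0\subset D(A)\subset H^2$. Hence, by \eqref{H0} and \eqref{dom},
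\begin{equation}\label{scale}
 \norm{\phi}_{H^\alpha}\les|\phi|_\alpha\les\norm{\phi}_{H^\alpha},\qquad
 \norm{\phi}_{H^r}\les|\phi|_r\quad\text{for }r\in\{1-\alpha,\,1,\,1+\alpha\}.
\end{equation}

\emph{Step 1: the force.} For time-independent $G$ and $h$, define
\[
 F_n(G,h)=-\int_{\Of}G:\nabla e_n-\int_{\Gc}h\cdot e_n .
\]
We claim that
\begin{equation}\label{force}
 |F(G,h)|_{\alpha-1}\les\norm{G}_{H^\alpha}+\norm{h}_{L^2(\Gc)} .
\end{equation}
Since $1-\alpha>1/2$, we have $\norm{\phi}_{L^2(\Gc)}\les|\phi|_{1-\alpha}$, and the bound for $F(0,h)$ follows by duality. Duality also gives $|F(G,0)|_{-1}\les\norm{G}_{L^2}$. If $G\in H^1_0$, then $F_n(G,0)=(R_0\dive G,e_n)$, so that $|F(G,0)|_0\les\norm{G}_{H^1}$. Interpolating between the last two bounds proves \eqref{force}, because $[L^2,H^1_0]_\alpha=H^\alpha$ for $\alpha<1/2$.

\emph{Step 2: the time derivative.} Write $F_n(t)=F_n(G(t),h(t))$. Then $F_n\in H^1(0,T)$ and $F_n'=F_n(G_t,h_t)$. The outer normal of $\Of$ on $\Gc$ is $-\nu$, so the coefficients $c_n=(u,e_n)$ of any solution satisfy
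\begin{equation}\label{ode}
 c_n'+\kappa_nc_n=F_n,\qquad c_n(0)=(u_0,e_n).
\end{equation}
This proves uniqueness.

Conversely, define $c_n$ by \eqref{ode}, and let $z_n=c_n'$. Green's formula and the compatibility condition give
\[
 z_n(0)=F_n(0)-\int_{\Of}Su_0:\nabla e_n=(u_1,e_n),
 \qquad\text{where }u_1=R_0\dive\bigl(Su_0+G(0)\bigr).
\]
By \eqref{prod}, $\norm{u_1}_{H^\alpha}\les\norm{u_0}_{H^s}+\norm{G(0)}_{H^{s-1}}$. From $z_n'+\kappa_nz_n=F_n'$ we get
\[
 (z_n^2)'+\kappa_nz_n^2\le\kappa_n^{-1}(F_n')^2 .
\]
Integrate in time, multiply by $\kappa_n^\alpha$, and sum over $n$. By \eqref{scale} and \eqref{force},
\[
 \sum_n\kappa_n^\alpha\sup_{[0,T]}z_n^2+\int_0^T|z|_{1+\alpha}^2\,dt
 \les\norm{u_1}_{H^\alpha}^2+\norm{G_t}_{L^2H^\alpha}^2+\norm{h_t}_{L^2L^2(\Gc)}^2 .
\]
Thus $z=\sum_nz_ne_n$ converges in $CL^2$ and in $L^2((0,T),V\cap H^{s-1})$. The function $u=u_0+\int_0^tz\,d\tau$ takes values in $V$ and has the coefficients $c_n$. Moreover, $\norm{u_t}_{CL^2}+\norm{u_t}_{L^2H^{s-1}}$ is bounded by a multiple of the right side of \eqref{Pest}.

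\emph{Step 3: the space derivatives.} The span of the $e_n$ is dense in $V$. Hence \eqref{ode} says that, for almost every $t$, the function $u(t)\in V$ is a weak solution of
\[
 -\dive Su=\dive G-\rho_0u_t\ \text{ in }\Of,\qquad (Su)\nu=h-G\nu\ \text{ on }\Gc .
\]
By \eqref{ell} with $r=s-1$ and \eqref{prod},
\[
 \norm{u}_{H^{s+1}}\les\norm{u_t}_{H^{s-1}}+\norm{G}_{H^s}+\norm{h}_{H^{s-1/2}(\Gc)} .
\]
So $u$ solves \eqref{P}, and $\norm{u}_{L^2H^{s+1}}$ obeys the required bound. Lemma~\ref{L1}(i) supplies the bound in $CH^s$.
\end{proof}

\section{Solution of the Navier-Stokes-wave system}\label{sec5}

\subsection{The divergence form and the stress estimate}

Since $J_t=Ja_{kj}\partial_kv_j$ and $J(0)=1$, the equation \eqref{mass} with $R(0)=R_0$ is equivalent to
\begin{equation}\label{RJ}
 R=R_0J .
\end{equation}
Let $\Sigma_{jk}=Ja_{kl}\sigma_{jl}$. By \eqref{RJ} and the Piola identity $\partial_k(Ja_{kl})=0$, the equations \eqref{mom} and \eqref{stress} become
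\begin{equation}\label{divform}
 \rho_0v_t=\dive\Sigma\ \text{ in }\Of,\qquad \Sigma\nu=\partial_\nu w\ \text{ on }\Gc .
\end{equation}
Put $E=\nabla\eta-I=\int_0^t\nabla v\,d\tau$. The viscous part of $\Sigma$ is linear in $\nabla v$, has coefficients depending only on $E$, and equals $Sv$ when $E=0$. Therefore
\begin{equation}\label{G}
 \Sigma=Sv+G[v],\qquad G[v]=B(E)\nabla v+P(E),\qquad B(0)=0,
\end{equation}
where $P(E)=-q(\rho_0/J)Ja^T$. The tensors $B$ and $P$ are smooth functions of $(\rho_0,E)$ on the set where $\rho_0>0$ and $\det(I+E)>0$. We suppress the argument $\rho_0$ and denote derivatives in $E$ by primes. At $t=0$, every $G[v]$ equals the time-independent matrix $G[0]=-q(\rho_0)I$.

The following is the only nonlinear estimate that we need.

\begin{Lemma}\label{L5}
There is $\delta>0$ with the following property. Suppose that $M\ge1$ and $T^{1/2}M\le\delta$, and that $v,\tilde v\in X_T$ have norms at most $M$. Then $G[v],G[\tilde v]\in Y_T$ and
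\[
 \norm{G[v]-G[\tilde v]}_{Y_T}\les T^{1/2}M^2\norm{v-\tilde v}_{X_T},
\]
with a constant independent of $M$.
\end{Lemma}

\begin{proof}
Let $d=\norm{v-\tilde v}_{X_T}$, and let $\tilde E$ correspond to $\tilde v$. By the Cauchy-Schwarz inequality,
\[
 \norm{E}_{CH^s}+\norm{\tilde E}_{CH^s}\les T^{1/2}M,\qquad \norm{E-\tilde E}_{CH^s}\les T^{1/2}d .
\]
Choose $\delta\le1$ so small that $|E|,|\tilde E|\le1/2$ pointwise. For $\Phi\in\{B,B',P,P'\}$, the composition estimate and $B(0)=0$ give
\begin{equation}\label{coef}
 \norm{\Phi(E)}_{CH^s}\les1,\qquad
 \norm{\Phi(E)-\Phi(\tilde E)}_{CH^s}\les T^{1/2}d,\qquad
 \norm{B(E)}_{CH^s}\les T^{1/2}M .
\end{equation}
By \eqref{prod} and \eqref{coef}, each of the three terms in
\[
 G[v]-G[\tilde v]=B(E)\nabla(v-\tilde v)+\bigl(B(E)-B(\tilde E)\bigr)\nabla\tilde v+\bigl(P(E)-P(\tilde E)\bigr)
\]
has $L^2H^s$ norm $\les T^{1/2}Md$. Next, since $E_t=\nabla v$,
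\[
 \partial_tG[v]=B(E)\nabla v_t+B'(E)(\nabla v\otimes\nabla v)+P'(E)\nabla v .
\]
We have $\norm{\nabla v_t}_{L^2H^{s-2}}\les\norm{v}_{X_T}$, so the same splitting gives
\[
 \norm{B(E)\nabla v_t-B(\tilde E)\nabla\tilde v_t}_{L^2H^{s-2}}\les T^{1/2}Md .
\]
For the other two terms, we use $\norm{\nabla v}_{CH^1}\les\norm{v}_{X_T}$. Together with \eqref{coef} and both inequalities in \eqref{prod}, this shows that their differences have $CH^{1/2}$ norm $\les M^2d$. As $s-2<1/2$, their $L^2H^{s-2}$ norm is $\les T^{1/2}M^2d$. This proves the estimate. The choice $\tilde v=0$ shows that $G[v]\in Y_T$.
\end{proof}

\subsection{Uniform boundedness and contraction}

For $M\ge1$ and $T^{1/2}M\le\delta$, consider the closed set
\[
 \mathcal B_T=\{v\in X_T: v(0)=v_0,\ \norm{v}_{X_T}\le M\}.
\]
Given $v\in\mathcal B_T$, let $w$ solve \eqref{W} with $g=v|_{\Gc}$. Then let $\Pi v$ be the solution of \eqref{P} with
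\[
 u_0=v_0,\qquad G=G[v],\qquad h=\partial_\nu w .
\]
Here $G(0)=-q(\rho_0)I$ and $h(0)=0$. The compatibility conditions of Lemmas~\ref{L3} and~\ref{L4} are thus exactly \eqref{comp}, and $\Pi v\in X_T$ is well defined.

Lemmas~\ref{L3} and~\ref{L4}, together with Lemma~\ref{L5} for $\tilde v=0$, give
\begin{equation}\label{bound}
 \norm{\Pi v}_{X_T}\le C_0+C_0M^3T^{1/4},
\end{equation}
where $C_0$ depends on the norms of the data but not on $M$ or $T$. For $v,\tilde v\in\mathcal B_T$, the difference of the displacements solves \eqref{W} with $w_1=0$ and $g=(v-\tilde v)|_{\Gc}$. The difference $\Pi v-\Pi\tilde v$ solves \eqref{P} with $u_0=0$ and $G(0)=0$. After enlarging $C_0$, the same three lemmas give
\begin{equation}\label{contr}
 \norm{\Pi v-\Pi\tilde v}_{X_T}\le C_0M^2T^{1/4}\norm{v-\tilde v}_{X_T}.
\end{equation}
We may also assume that $C_0$ bounds the $X_T$ norm of the solution of \eqref{P} with $(u_0,G,h)=(v_0,G[0],0)$.

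Fix $M=C_0+1$, so that $\mathcal B_T$ contains this solution and is not empty. Then fix $T\in(0,1]$ such that
\[
 T^{1/2}M\le\delta,\qquad C_0M^3T^{1/4}\le\tfrac12 .
\]
By \eqref{bound} and \eqref{contr}, the map $\Pi$ is a contraction of $\mathcal B_T$ into itself, and $\norm{\Pi v}_{X_T}\le M-1/2$. The same holds with any $t\in(0,T]$ in place of $T$.

\begin{proof}[Proof of Theorem~\ref{T1}]
\emph{Existence.} Let $v\in\mathcal B_T$ be the fixed point of $\Pi$, let $w$ be the associated solution of \eqref{W}, and set $R=R_0\det(I+E)$. By \eqref{RJ}--\eqref{G}, the triple $(v,R,w)$ solves \eqref{mass}--\eqref{init}.

\emph{Regularity.} The matrix $E$ belongs to the algebra $H^1H^s$, and hence so does $R$. By Lemmas~\ref{L5} and~\ref{L1}(ii), $\Sigma=Sv+G[v]\in Y_T\subset H^{(s-1)/2}H^1$. Thus
\[
 v_t=R_0\dive\Sigma\in H^{(s-1)/2}L^2,
\]
and $v\in K^{s+1}$. By Lemma~\ref{L1}(ii) again, $v|_{\Gc}\in K^{s+1/2}_{\Gc}$. We may therefore apply Lemma~\ref{L2} with $\theta=s/2-3/4\in[1/4,1/2)$, since $2+2\theta=s+1/2$ and $1+\theta\le s-1/2$. This gives $w\in CH^{s/2+5/4}(\Oe)$ and $w_t\in CH^{s/2+1/4}(\Oe)$. All these norms are bounded in terms of $M$, $T$, and the norms of the data, and $M$ and $T$ were chosen in terms of the latter.

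\emph{Uniqueness.} Let $(\tilde v,\tilde R,\tilde w)$ be any solution on $[0,T]$ in the uniqueness class. It satisfies \eqref{RJ}--\eqref{G}. By Lemma~\ref{L1}, $\tilde v\in H^1H^{s-1}\cap CH^s$. Its stress $\tilde\Sigma$ then belongs to $CH^{s-1}$, so $\tilde v_t=R_0\dive\tilde\Sigma\in CL^2$. Hence $\tilde v\in X_T$, and also $\tilde v_t(0)=v_t(0)$.

The function $\varphi(t)=\norm{\tilde v}_{X_t}$ is continuous on $(0,T]$, and
\[
 \varphi(0+)=\norm{v_0}_{H^s}+\norm{v_t(0)}_{L^2}\le\norm{v}_{X_T}\le M-\tfrac12 .
\]
Suppose that $\varphi(t)\le M$ for some $t\in(0,T]$. By the uniqueness assertions of Lemmas~\ref{L2} and~\ref{L4}, the restrictions of $\tilde v$ and $v$ to $[0,t]$ are both fixed points of $\Pi$ in $\mathcal B_t$. They therefore coincide, and so $\varphi(t)\le M-1/2$. By continuity, $\varphi$ never reaches $M$, and consequently $\tilde v=v$ on $[0,T]$. Finally, $\tilde R=R$ by \eqref{RJ}, and $\tilde w=w$ by Lemma~\ref{L2}.
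\end{proof}

\begin{thebibliography}{KLT2}

\bibitem[A]{A} H.~Amann, \emph{Nonhomogeneous linear and quasilinear elliptic and parabolic boundary value problems}, in: Function spaces, differential operators and nonlinear analysis, Teubner-Texte Math.~133, Teubner, Stuttgart, 1993, 9--126.

\bibitem[BG]{BG} M.~Boulakia and S.~Guerrero, \emph{Regular solutions of a problem coupling a compressible fluid and an elastic structure}, J. Math. Pures Appl. \textbf{94} (2010), 341--365.

\bibitem[BGT]{BGT} M.~Boulakia, S.~Guerrero, and T.~Takahashi, \emph{Well-posedness for the coupling between a viscous incompressible fluid and an elastic structure}, Nonlinearity \textbf{32} (2019), 3548--3592.

\bibitem[CS]{CS} D.~Coutand and S.~Shkoller, \emph{Motion of an elastic solid inside an incompressible viscous fluid}, Arch. Ration. Mech. Anal. \textbf{176} (2005), 25--102.

\bibitem[D]{D} R.~Danchin, \emph{A Lagrangian approach for the compressible Navier-Stokes equations}, Ann. Inst. Fourier \textbf{64} (2014), 753--791.

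\bibitem[FM]{FM} J.~T.~Farin and G.~Mazzone, \emph{Trace regularity of solutions to the Navier equations}, arXiv:2601.04173.

\bibitem[KLT1]{KLT1} I.~Kukavica, L.~Li, and A.~Tuffaha, \emph{On the local existence of solutions to the Navier-Stokes-wave system with a free interface}, arXiv:2202.02707.

\bibitem[KLT2]{KLT2} I.~Kukavica, L.~Li, and A.~Tuffaha, \emph{On the local existence of solutions to the fluid-structure interaction problem with a free interface}, arXiv:2312.16395.

\bibitem[KT1]{KT1} I.~Kukavica and A.~Tuffaha, \emph{Solutions to a fluid-structure interaction free boundary problem}, Discrete Contin. Dyn. Syst. \textbf{32} (2012), 1355--1389.

\bibitem[KT2]{KT2} I.~Kukavica and A.~Tuffaha, \emph{Well-posedness for the compressible Navier-Stokes-Lam\'e system with a free interface}, Nonlinearity \textbf{25} (2012), 3111--3137.

\bibitem[LLT]{LLT} I.~Lasiecka, J.-L.~Lions, and R.~Triggiani, \emph{Nonhomogeneous boundary value problems for second order hyperbolic operators}, J. Math. Pures Appl. \textbf{65} (1986), 149--192.

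\bibitem[LM]{LM} J.-L.~Lions and E.~Magenes, \emph{Non-homogeneous boundary value problems and applications}, Vol.~I, Springer, 1972.

\bibitem[M]{M} W.~McLean, \emph{Strongly elliptic systems and boundary integral equations}, Cambridge University Press, 2000.

\bibitem[RV]{RV} J.-P.~Raymond and M.~Vanninathan, \emph{A fluid-structure model coupling the Navier-Stokes equations and the Lam\'e system}, J. Math. Pures Appl. \textbf{102} (2014), 546--596.

\bibitem[T]{T} M.~E.~Taylor, \emph{Partial differential equations III. Nonlinear equations}, 2nd ed., Springer, 2011.

\end{thebibliography}

\end{document}
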